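\documentclass[english]{article}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{constr}[thm]{Construction}
\newtheorem{rk}[thm]{Remark}

\newcommand{\bQ}{\mathbb Q}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bR}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\Ho}{\mathrm H}
\newcommand{\haut}{\mathrm{haut}}
\newcommand{\Bhaut}{\mathrm{Bhaut}}
\newcommand{\Mod}{\widetilde{\mathrm{Mod}}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\sign}{\mathrm{sign}}
\newcommand{\Wh}{\mathrm{Wh}}

\title{Sullivan's arithmeticity theorem fails for nilpotent manifolds}
\author{Claude}
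\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct closed nilpotent manifolds whose groups of pseudoisotopy classes of diffeomorphisms are not commensurable with arithmetic groups, even up to finite kernel. This answers a question of Goldman. The construction starts from a fibration whose fibre has nonzero signature but is rationally null-homologous. The same fibration shows that the Sullivan--Barge realization theorem does not extend to nilpotent spaces.
\end{abstract}

\section{Introduction}

\subsection{From simply connected to nilpotent manifolds}

For a closed smooth manifold $M$, let $\Mod(M)$ be the group of pseudoisotopy classes of diffeomorphisms of $M$. Two groups are \emph{commensurable up to finite kernel} if they are related by a chain of finite index inclusions and quotients by finite normal subgroups. Sullivan \cite[Theorem 13.3]{Su} proved that, in this sense, $\Mod(M)$ is commensurable with an arithmetic group whenever $M$ is simply connected of dimension at least $6$. Krannich and Randal-Williams \cite{KRW} showed that the finite kernels cannot be omitted. Finiteness properties for finite fundamental groups are studied in \cite{BKK}.

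The homotopy-theoretic half of Sullivan's argument works for every finite nilpotent complex, that is, when $\pi_1$ is nilpotent and acts nilpotently on the higher homotopy groups. Goldman \cite[Question 2.14]{Go} asks whether the conclusion extends as well: if $M$ is nilpotent, is $\Mod(M)$ commensurable with an arithmetic group, possibly after restricting to the classes that act trivially on $\pi_1(M)$? The question concerns pseudoisotopy because, as he points out, the results of Hsiang and Sharpe \cite{HS} rule out the statement for isotopy classes. We show that the answer is no.

\subsection{Main results}

The \emph{finite residual} $\Res(G)$ of a group $G$ is the intersection of its subgroups of finite index. It is finite whenever $G$ is commensurable up to finite kernel with an arithmetic group (Lemma \ref{lem-res}). Let $\Mod_1(M)\subset\Mod(M)$ be the subgroup that preserves the orientation and acts trivially on $\pi_1(M)$. Recall that a space is \emph{simple} if $\pi_1$ is abelian and acts trivially on all homotopy groups. Simple spaces are nilpotent.

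\begin{mainthm}\label{thmA}
Let $d\geq 14$ with $d\equiv 2 \pmod 4$. There is a closed, stably parallelizable, smooth $d$-manifold $M$, which is a simple space with fundamental group $\bZ^4$, such that $\Res(\Mod_1(M))$ contains an element of infinite order.

In particular, neither $\Mod(M)$ nor $\Mod_1(M)$ is commensurable up to finite kernel with an arithmetic group. The same holds for the groups of pseudoisotopy classes of homeomorphisms.
\end{mainthm}

The proof rests on a difference between bundles and fibrations. Let $F$ be the fibre of an oriented bundle of closed manifolds with total space $E$. The Hirzebruch class of $E$ satisfies $\langle \mathcal L(E),[F]\rangle=\sign(F)$, so a fibre of nonzero signature is nonzero in $\Ho_*(E;\bQ)$. With the Euler characteristic in place of the signature, this conclusion holds for all fibrations, by the transfer \cite{BG}. For the signature it does not.

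\begin{mainthm}\label{thmB}
Let $F=(S^3\times S^5)\,\#\,(S^3\times S^5)\,\#\,\mathbb{HP}^2\,\#\,\mathbb{HP}^2$, a manifold of signature $2$. There is a fibration $F\to X\to S^2\times S^2$ such that the fundamental class of $F$ maps to zero in $\Ho_8(X;\bQ)$.
\end{mainthm}

After pulling back to the $4$-torus, the signature of the fibre becomes a homotopy invariant of the total space, and it obstructs the existence of a manifold structure. The realization theorem of Sullivan \cite[Theorem 13.2]{Su} and Barge \cite{Ba} says that a simply connected rational Poincar\'e space of dimension $n\geq5$, with $n$ not divisible by $4$, always has the rational homotopy type of a closed manifold. Its nilpotent analogue is false.

\begin{mainthm}\label{thmC}
For every $n\geq 12$, there is a finite simple Poincar\'e complex of dimension $n$ whose rational homotopy type is not that of any closed nilpotent topological manifold.
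\end{mainthm}

Theorem \ref{thmA} comes from a version of this obstruction for families. We replace the definite form in Theorem \ref{thmB} by a symplectic one. The total space over the torus is then homotopy equivalent to a manifold $M$, and its rational homotopy type carries an action of a symplectic group. We show that a family of copies of $M$ over a surface, with framing-preserving monodromy in this group, must have vanishing signature class. As a result the symplectic group lifts to $\Mod(M)$ only after an infinite central extension, to which a theorem of Deligne \cite{De} applies.

The use of Deligne's theorem to detect the finite residual of a mapping class group is due to Krannich and Randal-Williams \cite{KRW}. In their examples the finite residual is finite, as Sullivan's theorem requires. The interpretation of a higher signature as the signature of an abelian cover goes back to Novikov \cite{No}.

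\subsection{Outline of the paper}

In Section \ref{2} we write down a differential graded algebra, realize it by a fibration, and prove Theorem \ref{thmB}. In Section \ref{3} we recall two signature formulas and prove Theorem \ref{thmC}. In Section \ref{4} we construct $M$ and a group of self-equivalences of it. In Section \ref{5} we lift these self-equivalences to diffeomorphisms and prove Theorem \ref{thmA}.

\section{A fibration with null-homologous fibre}\label{2}

The aim of this section is to construct fibrations over $S^2\times S^2$ in which the top class of the base dies, while the middle cohomology of the fibre carries the double of a prescribed form. We first define a module of rank four, then an algebra, and finally the fibration. Differentials have degree $+1$, and cdga stands for commutative differential graded algebra over $\bQ$.

\subsection{A self-dual module}

Let
\[
B=\bQ[e_1,e_2]/(e_1^2,e_2^2),\qquad |e_1|=|e_2|=2,
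\]
with zero differential. It is a model for $S^2\times S^2$. Let $R=B\otimes\Lambda(a)$, with $|a|=3$ and $da=e_1e_2$.

\begin{constr}
Let $P$ be the free $B$-module on generators $c_-,b_1,b_2,c_+$ of degrees $-1,0,0,1$. Define two $B$-linear operators $d$ and $a$ by the following table:
\[
\begin{array}{c|cccc}
z & c_- & b_1 & b_2 & c_+\\ \hline
dz & 0 & e_1c_- & e_2c_- & e_1b_1+e_2b_2\\[2pt]
az & \tfrac12(e_2b_1+e_1b_2) & \tfrac12e_2c_+ & \tfrac12e_1c_+ & 0
\end{array}
\]
Define a $B$-bilinear, graded symmetric pairing $P\times P\to B$ by
\[
\langle b_1,b_1\rangle=\langle b_2,b_2\rangle=1,\qquad \langle c_+,c_-\rangle=1,\qquad \langle c_-,c_+\rangle=-1,
\]
all other pairings of generators being zero.
\end{constr}

\begin{lem}\label{lem-module}
These operators make $P$ a differential graded $R$-module, and
\begin{equation}\label{eq-pairing}
\langle dz,z'\rangle+(-1)^{|z|}\langle z,dz'\rangle=0,\qquad
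\langle az,z'\rangle=(-1)^{|z|}\langle z,az'\rangle .
\end{equation}
\end{lem}

\begin{proof}
We have $d^2c_+=(e_1^2+e_2^2)c_-=0$ and $a(ac_-)=\frac14(e_2^2+e_1^2)c_+=0$. Both squares vanish trivially on the other generators. The Leibniz rule asks that $d(az)+a\,dz=e_1e_2z$. The two terms on the left are as follows:
\[
\begin{array}{c|cccc}
z & c_- & b_1 & b_2 & c_+\\ \hline
d(az) & e_1e_2c_- & \tfrac12e_1e_2b_1 & \tfrac12e_1e_2b_2 & 0\\[2pt]
a\,dz & 0 & \tfrac12e_1e_2b_1 & \tfrac12e_1e_2b_2 & e_1e_2c_+
\end{array}
\]
In the first identity of \eqref{eq-pairing}, nonzero terms occur only for the pairs $(c_+,b_i)$ and $(b_i,c_+)$, where they are $e_i-e_i$ and $-e_i+e_i$. In the second, nonzero terms occur only for $(b_i,c_-)$ and $(c_-,b_i)$, where both sides equal $\frac12e_{3-i}$.
\end{proof}

\subsection{The algebra}

Fix $m\geq4$. Let $V$ be a finite-dimensional rational vector space, placed in degree $m$, with a nondegenerate $(-1)^m$-symmetric form $\beta$. Let $P_V=P\otimes V$, where $d$ and $R$ act on the first factor, and put
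\[
\langle z\otimes v,z'\otimes v'\rangle=(-1)^{m|z'|}\langle z,z'\rangle\,\beta(v,v').
\]
This is a graded symmetric pairing of degree $-2m$, and it again satisfies \eqref{eq-pairing}.

\begin{constr}\label{constr-alg}
Let $R^\vee$ be the free $B$-module on generators $\omega'$ and $\omega$ of degrees $2m-3$ and $2m$. It is a differential graded $R$-module via
\[
a\omega'=\omega,\qquad a\omega=0,\qquad d\omega'=0,\qquad d\omega=e_1e_2\,\omega'.
\]
Let $\cA_V$ be the differential graded $R$-module
\[
\cA_V=R\oplus P_V\oplus R^\vee .
\]
The product with an element of $R$ is given by the module structure. We set $R^\vee\cdot(P_V\oplus R^\vee)=0$ and
\[
z\cdot z'=\langle z,z'\rangle\,\omega+\langle az,z'\rangle\,\omega'\qquad\text{for }z,z'\in P_V .
\]
\end{constr}

\begin{lem}\label{lem-alg}
$\cA_V$ is a cdga, and the isometry group of $(V,\beta)$ acts on it by automorphisms over $R$.
\end{lem}

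\begin{proof}
Let $z,z'\in P_V$. Graded symmetry and \eqref{eq-pairing} give
\[
\langle az',z\rangle=(-1)^{|z|(|z'|+1)}\langle z,az'\rangle=(-1)^{|z||z'|}\langle az,z'\rangle,
\]
so the product is graded commutative. Since $a^2=0$, we have
\[
a\,(z\cdot z')=\langle az,z'\rangle\,\omega=(az)\cdot z'.
\]
Thus the product is $R$-bilinear. All products of three elements of $P_V\oplus R^\vee$ vanish, so it is associative.

It remains to check the Leibniz rule for $z\cdot z'$. By \eqref{eq-pairing}, the coefficient of $\omega$ in $dz\cdot z'+(-1)^{|z|}z\cdot dz'$ is zero. The coefficient of $\omega'$ is
\[
\langle a\,dz,z'\rangle+(-1)^{|z|}\langle az,dz'\rangle=\langle a\,dz+d(az),z'\rangle=e_1e_2\langle z,z'\rangle .
\]
This agrees with $d(z\cdot z')=\langle z,z'\rangle\,e_1e_2\,\omega'$. The last assertion holds by construction.
\end{proof}

The quotient $\cA_V/(e_1,e_2)$ has zero differential. Its products of elements of positive degree all lie in the line $\bQ\omega$. They pair $a$ with $\omega'$, pair $c_-\otimes V$ with $c_+\otimes V$, and restrict to $\beta\oplus\beta$ on $(b_1\otimes V)\oplus(b_2\otimes V)$. Therefore this quotient is the rational cohomology ring of
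\begin{equation}\label{eq-fibre}
F=(S^3\times S^{2m-3})\ \#\ \big(\#^{\dim V}S^{m-1}\times S^{m+1}\big)\ \#\ W,
\end{equation}
where $W$ is any closed $(m-1)$-connected $2m$-manifold with rational intersection form $\beta\oplus\beta$. Such an $F$ is formal, being a connected sum of simply connected formal manifolds (see \cite[Chapter 3]{FOT}). We use two cases.

\begin{itemize}
\item \emph{The definite case:} $m=4$, $V=\bQ$ with the standard form, and $W=\mathbb{HP}^2\#\mathbb{HP}^2$.
\item \emph{The symplectic case:} $m\geq5$ is odd, $V=\bQ^{2g}$ with the standard symplectic form, and $W=\#^{2g}S^m\times S^m$.
\end{itemize}

\subsection{Realizing the algebra: proof of Theorem \ref{thmB}}

\begin{prop}\label{prop-fib}
Let $F$ be as in \eqref{eq-fibre}. There is a fibration $F\to X\to S^2\times S^2$ whose projection is modelled by $B\to\cA_V$, where $e_1,e_2$ correspond to nonzero multiples of the standard generators.
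\end{prop}

\begin{proof}
The $B$-module $\cA_V$ is free, and the differential of each generator involves only generators of lower degree. So $\cA_V$ is semifree, and its derived fibre is $\cA_V/(e_1,e_2)$. This is a model of $F$ by formality. A relative Sullivan model of $B\to\cA_V$ therefore gives a fibration over $S^2\times S^2$ with fibre $F_\bQ$. As the base is simply connected, it is classified by a map to $\Bhaut_1(F_\bQ)$, where $\haut_1$ denotes the identity component of the monoid of self-equivalences.

The map $\Bhaut_1(F)\to\Bhaut_1(F_\bQ)$ is a rationalization of simply connected spaces \cite[Chapter II]{HMR}. Its homotopy fibre is connected and has torsion homotopy groups. The finitely many obstructions to a lift thus lie in cohomology groups of $S^2\times S^2$ of positive degree with torsion coefficients. The product of two maps of degree $k$ acts on these groups as multiplication by $k$ or $k^2$. We can hence kill the obstructions one after another by precomposing with such maps. This only rescales $e_1$ and $e_2$.
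\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Apply Proposition \ref{prop-fib} in the definite case. The total space $X$ is a Poincar\'e complex \cite{Gt}, and the class of the fibre is Poincar\'e dual to the pullback of the top class of the base. That pullback is a multiple of $e_1e_2=da$, so it is zero.
\end{proof}

We will work with the pullbacks of these fibrations to a torus. Consider the map $T^4\to S^2\times S^2$ given by multiplication by $k\geq1$, followed by the product of two degree one maps $T^2\to S^2$. Let $X_k\to T^4$ be the pullback of $X$. If $k$ divides $k'$, then $X_{k'}$ is a finite cover of $X_k$.

\begin{lem}\label{lem-Xk}
The space $X_k$ is a finite simple Poincar\'e complex of dimension $2m+4$, with fundamental group $\bZ^4$ and universal cover $F$. The deck transformations are homotopic to the identity. For a suitable basis $x_1,\dots,x_4$ of $\Ho^1(T^4;\bQ)$, the projection is modelled by
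\[
\Lambda(x_1,\dots,x_4)\longrightarrow \cA_V^T:=\Lambda(x_1,\dots,x_4)\otimes_B\cA_V,\qquad e_1\mapsto x_1x_2,\quad e_2\mapsto x_3x_4 .
\]
In particular $x_1x_2x_3x_4=0$ in $\Ho^4(X_k;\bQ)$.
\end{lem}

\begin{proof}
The fibration is pulled back from a simply connected base, so its monodromy is homotopic to the identity. Since $F$ is simply connected, $X_k$ is simple. Poincar\'e duality follows from \cite{Gt}. The model is the usual one for a pullback, and in it $x_1x_2x_3x_4=da$.
\end{proof}

\section{Signatures of abelian covers}\label{3}

In this section we recall how to compute two kinds of signatures, and we deduce Theorem \ref{thmC}.

\subsection{Recollections on signatures}

Let $c\in\Ho^2(\Sp_{2g}(\bR);\bZ)$ be the class of the central extension by $\bZ$ given by the universal cover. It is the first Chern class of a flat symplectic bundle, so it is additive under orthogonal sums.

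\begin{thm}[Meyer \cite{Me}; for fibrations see also \cite{RW}]\label{thm-meyer}
Let $F\to Y\to\Sigma$ be an oriented fibration over a closed oriented surface, whose fibre is a Poincar\'e complex of dimension $2m$ with $m$ odd. Let $\rho$ be the monodromy representation on the symplectic space $\Ho^m(F;\bR)$. Then $\sign(Y)=\pm4\langle\rho^*c,[\Sigma]\rangle$.
\end{thm}

The next lemma is a standard consequence of Farrell's fibering theorem. That theorem \cite{Fa,Si} concerns a closed connected manifold $E$ of dimension at least $6$ with $\Wh(\pi_1E)=0$. It says that a map $E\to S^1$ which is onto on $\pi_1$ is homotopic to a bundle projection, provided that the associated infinite cyclic cover is homotopy finite. It also holds for topological manifolds \cite{KS}. The Whitehead groups of $\bZ^i$ and of $\pi_1(\Sigma)\times\bZ^i$ vanish for every closed oriented surface $\Sigma$ \cite{Wd}.

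\begin{lem}\label{lem-cover}
Let $E$ be a closed oriented manifold of dimension $n\geq r+5$ with $\pi_1(E)=\pi'\times\bZ^r$, where $\pi'$ is trivial or the fundamental group of a closed oriented surface. Let $p\colon E\to T^r$ induce the projection, and let $u\in\Ho^r(T^r;\bZ)$ be a generator. Suppose that the associated $\bZ^r$-cover $\hat E$ is homotopy finite. Then $\hat E$ is homotopy equivalent to a closed oriented $(n-r)$-manifold, and
\[
\sign(\hat E)=\pm\langle\mathcal L(E)\cup p^*u,[E]\rangle .
\]
\end{lem}

\begin{proof}
The infinite cyclic cover associated with the last coordinate of $p$ fibres over $T^{r-1}$ with homotopy fibre $\hat E$. So it is homotopy finite, and Farrell's theorem applies. The fibre of the resulting bundle over $S^1$ satisfies the hypotheses of the lemma with $r-1$ in place of $r$. After $r$ steps we obtain a submanifold $Y\subset E$ with $Y\simeq\hat E$. It has trivial normal bundle and is dual to $\pm p^*u$. The formula is now the signature theorem for $Y$.
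\end{proof}

\subsection{Proof of Theorem \ref{thmC}}

\begin{proof}[Proof of Theorem \ref{thmC}]
Take $X_1$ in the definite case, and let $Z=X_1\times T^{n-12}$ and $r=n-8$. By Lemma \ref{lem-Xk}, $Z$ is a finite simple Poincar\'e complex with fundamental group $\bZ^r$. Its universal cover is homotopy equivalent to $F$, and any product of $r$ classes in $\Ho^1(Z;\bQ)$ vanishes.

Suppose that $N$ is a closed nilpotent manifold with $N_\bQ\simeq Z_\bQ$. Finite covers of $N$ are nilpotent and have the same rational homotopy type. We may therefore assume that $N$ is oriented and that $\pi_1(N)=\bZ^r$. Then $N$ has dimension $n$.

The homotopy groups of $N$ are finitely generated, because $N$ is compact and nilpotent \cite[Chapter II]{HMR}. Hence its universal cover $\tilde N$ has finitely generated homology and is homotopy finite. The rational cohomology ring of $\tilde N$ is that of $F$, so $\sign(\tilde N)=\pm2$. On the other hand $p^*u=0$ in $\Ho^r(N;\bQ)$, so Lemma \ref{lem-cover} gives $\sign(\tilde N)=0$. This is a contradiction.
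\end{proof}

\section{The manifold and its self-equivalences}\label{4}

From now on we are in the symplectic case, and $d=2m+4$. We first show that some $X_k$ is homotopy equivalent to a manifold. We then realize a finite index subgroup of $\Sp_{2g}(\bZ)$ by self-equivalences. The genus $g\geq2$ is fixed large enough for the following theorem.

\begin{thm}[Borel \cite{Bo}]\label{thm-borel}
For $g$ sufficiently large and every subgroup $\Gamma\subset\Sp_{2g}(\bZ)$ of finite index, $\Ho^1(\Gamma;\bQ)=0$ and $\Ho^2(\Gamma;\bQ)$ is one-dimensional, spanned by $c$.
\end{thm}

\subsection{Finding a manifold structure}

\begin{prop}\label{prop-manifold}
For some $k$, the complex $X_k$ is homotopy equivalent to a closed stably parallelizable smooth manifold.
\end{prop}

\begin{proof}
The manifold $F$ is stably parallelizable; fix a stable framing. It trivializes the restriction to $F$ of the Spivak fibration of $X_k$. We obtain a class in $h^0(X_k,F)$, where $h$ is the cohomology theory represented by $\mathrm{BG}$. These classes are compatible with the covering maps.

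The groups $h^q(F)$ are finite, and multiplication by $l$ on the torus acts on $\Ho^i(T^4,*;h^q(F))$ as $l^i$. So we can raise the Serre filtration of our class by replacing $k$ with a multiple. After at most four steps the class vanishes. The trivialization over $F$ then extends to a trivialization of the Spivak fibration of $X_k$. This gives a degree one normal map $f\colon M'\to X_k$, with $M'$ stably framed, whose restriction over the fibre is normally bordant to the identity of $F$.

By Shaneson's splitting theorem (\cite{Sh}, \cite[Theorem 13A.8]{Wa}),
\[
L_d(\bZ[\bZ^4])\cong\bigoplus_{J\subset\{1,2,3,4\}}L_{2m+|J|}(\bZ).
\]
The $J$-component of the surgery obstruction of $f$ is the simply connected obstruction $\sigma_J$ of its restriction over the coordinate torus $T^J$. We have $\sigma_\emptyset=0$ by construction, and $\sigma_J=0$ for $|J|$ odd because the group vanishes. If $|J|=2$, then $8\sigma_J$ is the difference between two signatures. One is the signature of a stably framed manifold, which is zero. The other is the signature of an $F$-fibration over $T^2$ with trivial monodromy, which is zero by Theorem \ref{thm-meyer}.

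The obstruction therefore lies in the image of $L_d(\bZ)=\bZ/2$. On this image, the transfer to a subgroup of finite index is multiplication by the index. So the obstruction vanishes on the cover $X_{2k}$, and framed surgery gives the required manifold.
\end{proof}

We fix such a manifold $M$, together with a stable framing $\ell$ and the map $p\colon M\to T^4$. We write $\pi=\pi_1(M)=\bZ^4$.

\subsection{A symplectic group of self-equivalences}

\begin{thm}[Sullivan {\cite[Theorems 6.1 and 10.3]{Su}}]\label{thm-sullivan}
Let $Z$ be a finite nilpotent complex. The group $\pi_0\haut(Z_\bQ)$ is the group of rational points of a linear algebraic group, namely the automorphisms of the minimal model modulo homotopy. The homomorphism $\pi_0\haut(Z)\to\pi_0\haut(Z_\bQ)$ has finite kernel and arithmetic image.
\end{thm}

\begin{prop}\label{prop-delta}
There are a subgroup $\Delta\subset\pi_0\haut(M)$ and a homomorphism $\theta\colon\Delta\to\Sp_{2g}(\bZ)$, with finite kernel and image of finite index, such that:
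\begin{enumerate}
\item $\Delta$ preserves the orientation of $M$ and acts trivially on $\pi$ and on $\Ho^3(M;\bQ)$;
\item the lifts of $f\in\Delta$ to the universal cover act on $\Ho^m(F;\bQ)=V\oplus V$ as $\theta(f)\oplus\theta(f)$.
\end{enumerate}
Moreover, the four triple products $x_ix_jx_l$, for $i<j<l$, form a basis of $\Ho^3(M;\bQ)$.
\end{prop}

\begin{proof}
By Lemma \ref{lem-alg}, the group $\Sp(V)$ acts algebraically on the model $\cA_V^T$ of $M$, fixing the $x_i$. Since $\Sp(V)$ is reductive, the minimal model can be constructed equivariantly. We obtain a homomorphism of algebraic groups $\Sp(V)\to\pi_0\haut(M_\bQ)$.

The universal cover is modelled by $\cA_V^T/(x_1,\dots,x_4)=\Ho^*(F;\bQ)$. Its part of degree $m$ is $V\oplus V$, with the diagonal action. Deck transformations act trivially there, so the choice of a lift plays no role. In particular our homomorphism is injective.

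Let $\Delta$ be the preimage of $\Sp_{2g}(\bZ)$ in $\pi_0\haut(M)$, and let $\theta$ be the resulting map. An arithmetic group meets an algebraic subgroup in an arithmetic group. By Theorem \ref{thm-sullivan}, $\theta$ has finite kernel and image of finite index.

The action fixes the $x_i$ and the top class $x_1x_2x_3x_4\,\omega$. Finally, since $m\geq5$, the algebra $\cA_V^T$ agrees with $\Lambda(x_1,\dots,x_4,a)$ in degrees at most $3$. As $da\neq0$, we get $\Ho^3(M;\bQ)=\Lambda^3(x_1,\dots,x_4)$.
\end{proof}

\section{Lifting to diffeomorphisms}\label{5}

We now prove Theorem \ref{thmA}. We define a subgroup $H$ of $\Mod_1(M)$ and show that, up to finite groups, it is a central extension of a finite index subgroup of $\Sp_{2g}(\bZ)$. We then use Section \ref{3} to show that this extension is rationally nontrivial.

\begin{definition}
Let $H\subset\Mod_1(M)$ consist of the classes of diffeomorphisms $\phi$ whose homotopy class lies in $\Delta$ and for which $\phi^*\ell$ is homotopic to $\ell$. Let $\Gamma$ and $K$ be the image and the kernel of $\theta\colon H\to\Sp_{2g}(\bZ)$.
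\end{definition}

\subsection{A central extension}

\begin{lem}\label{lem-image}
The group $\Gamma$ has finite index in $\Sp_{2g}(\bZ)$.
\end{lem}

\begin{proof}
Consider the framed bordism class $[M,\ell,\mathrm{id}]\in\Omega_d^{\mathrm{fr}}(M)$. Its Hurewicz image is fixed by $\Delta$, and the Hurewicz map has finite kernel. Hence its stabilizer $\Delta_1$ has finite index in $\Delta$.

For $f\in\Delta_1$, choose a framed bordism $U$ over $M$ from $(M,\mathrm{id})$ to $(M,f)$. It gives a degree one normal map $U\to M\times I$ which is a homotopy equivalence on the boundary. Let $\sigma(U)\in L_{d+1}(\bZ[\pi])$ be its surgery obstruction. Up to bordism relative to the boundary, the choices of $U$ differ by elements of the finite group $\Omega^{\mathrm{fr}}_{d+1}(M)$. The possible values of $\sigma(U)$ thus form one coset of the image $C$ of this group.

Surgery obstructions add when bordisms are stacked, and $\Delta$ acts trivially on $L_{d+1}(\bZ[\pi])$ by Proposition \ref{prop-delta}. We obtain a homomorphism
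\[
\Delta_1\longrightarrow L_{d+1}(\bZ[\pi])/C .
\]
Its target is a finitely generated abelian group, and $\Ho^1(\Delta_1;\bQ)=0$ by Theorem \ref{thm-borel}. So its kernel has finite index.

For $f$ in the kernel we can choose $U$ with $\sigma(U)=0$. Framed surgery turns $U$ into an $h$-cobordism, which is a product because $\Wh(\pi)=0$. The product structure gives a diffeomorphism which is homotopic to $f$ and preserves $\ell$ up to homotopy. Thus $f$ lies in the image of $H$.
\end{proof}

\begin{lem}\label{lem-kernel}
The group $K$ has a finitely generated subgroup of finite index which is central in $H$.
\end{lem}

\begin{proof}
Let $K'$ be the kernel of $H\to\pi_0\haut(M)$. It has finite index in $K$. Let $\mathcal S$ be the smooth structure set of $M\times I$ relative to the boundary, which is a group under stacking. Since $\Wh(\pi)=0$, the $s$-cobordism theorem and surgery theory \cite[Chapters 10 and 17A]{Wa} give exact sequences of groups
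\[
\mathcal S\xrightarrow{\ \partial\ }\Mod(M)\longrightarrow\pi_0\haut(M),
\qquad
L_{d+2}(\bZ[\pi])\xrightarrow{\ w\ }\mathcal S\xrightarrow{\ \eta\ }[\Sigma (M_+),\mathrm{G/O}].
\]
An element $s\in\mathcal S$ is represented by a diffeomorphism $\phi$ with a homotopy to the identity. The image of $\eta(s)$ in $[\Sigma(M_+),\mathrm{BO}]=[M,\mathrm O]$ is, up to sign, the difference between $\phi^*\ell$ and $\ell$. So $\partial s$ lies in $K'$ exactly when $\eta(s)$ comes from the finite group $[\Sigma(M_+),\mathrm G]$. It follows that the image of $\partial w$ is a subgroup of finite index in $K'$.

This image is finitely generated, because $L_{d+2}(\bZ[\pi])$ is. Wall realization is natural for diffeomorphisms, so $\phi\,\partial w(y)\,\phi^{-1}=\partial w(\phi_*y)$. For $\phi\in H$ we have $\phi_*y=y$, which proves centrality.
\end{proof}

By Lemma \ref{lem-kernel} and Schur's theorem, the commutator subgroup of $K$ is finite. Hence the torsion elements of $K$ form a finite characteristic subgroup $K_0$, and $A=K/K_0$ is free abelian of finite rank. The group $H$ acts trivially on a finite index subgroup of $A$, and therefore on $A$. We obtain a central extension
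\begin{equation}\label{eq-ext}
1\longrightarrow A\longrightarrow H/K_0\longrightarrow\Gamma\longrightarrow1,
\end{equation}
whose class we denote by $\varepsilon\in\Ho^2(\Gamma;A)$.

\subsection{Vanishing of the signature class}

\begin{prop}\label{prop-vanish}
The class $\theta^*c$ vanishes on $\Ho_2(H;\bZ)$.
\end{prop}

\begin{proof}
Represent a class in $\Ho_2(H;\bZ)$ by a homomorphism $\rho\colon\pi_1(\Sigma)\to H$, where $\Sigma$ is a closed oriented surface of positive genus. Write $\Sigma=\Sigma_0\cup D^2$. Choosing diffeomorphisms for free generators of $\pi_1(\Sigma_0)$ gives a smooth bundle $E_0\to\Sigma_0$ with fibre $M$. The monodromy around the boundary is pseudoisotopic to the identity. A pseudoisotopy identifies $\partial E_0$ with $M\times S^1$, compatibly with the maps to $S^1$ up to homotopy. We obtain a closed oriented manifold
\[
E=E_0\cup(M\times D^2)
\]
and a map $q\colon E\to\Sigma$ with homotopy fibre $M$ and monodromy $\rho$. We will compute one higher signature of $E$ in two ways.

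\emph{Step 1: the map $p$ extends over $E$.} In the rational Serre spectral sequence of $q$, write $d_2(x_i)=k_i\,\mu$, where $\mu$ generates $\Ho^2(\Sigma;\bQ)$. Applying $d_2$ to the relation $x_1x_2x_3x_4=0$ gives
\[
\sum_{i=1}^4\pm k_i\,\mu\otimes\prod_{j\neq i}x_j=0\quad\text{in }\Ho^2(\Sigma;\Ho^3(M;\bQ)).
\]
By Proposition \ref{prop-delta}, the coefficient system is trivial and the four triple products are linearly independent. So all $k_i$ are zero. Since $\Ho^2(\Sigma;\bZ)$ is torsion-free, the restriction $\Ho^1(E;\bZ)\to\Ho^1(M;\bZ)$ is onto. Hence $p$ extends to a map $\bar p\colon E\to T^4$.

\emph{Step 2: the signature of the cover.} The map $(q,\bar p)\colon E\to\Sigma\times T^4$ has homotopy fibre $F$, so $\pi_1(E)=\pi_1(\Sigma)\times\bZ^4$. The $\bZ^4$-cover $\hat E$ fibres over $\Sigma$ with homotopy fibre $F$. In particular it is homotopy finite. By Proposition \ref{prop-delta}, the monodromy on $\Ho^m(F;\bR)$ is the orthogonal sum of two copies of $\theta\rho$. Lemma \ref{lem-cover} and Theorem \ref{thm-meyer} give
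\begin{equation}\label{eq-two}
\langle\mathcal L(E)\cup\bar p^*u,[E]\rangle=\pm\,\sign(\hat E)=\pm8\,\langle(\theta\rho)^*c,[\Sigma]\rangle .
\end{equation}

\emph{Step 3: the left side of \eqref{eq-two} is zero.} The surface $\Sigma_0$ is homotopy equivalent to a wedge of circles, and each monodromy preserves $\ell$ up to homotopy. So $E_0$ is stably parallelizable. The component of $\mathcal L(E)$ in degree $d-2$ therefore comes from a class
\[
\lambda\in\Ho^{d-2}(E,E_0;\bQ)\cong\Ho^{d-2}(M\times D^2,M\times S^1;\bQ)\cong\Ho^{d-4}(M;\bQ).
\]
Thus the left side of \eqref{eq-two} equals $\pm\langle\lambda\cup p^*u,[M]\rangle$. It vanishes because $p^*u=0$ in $\Ho^4(M;\bQ)$, by Lemma \ref{lem-Xk}.
\end{proof}

\begin{rk}
Step 3 is the only place where the signature class is forced to vanish. If $p^*u$ were nonzero, a nonzero signature of $\hat E$ could be accounted for by the class $\lambda$. The algebra of Section \ref{2} removes this possibility while keeping the multiplicity space of $V$ in $\Ho^m(F;\bQ)$ definite.
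\end{rk}

\subsection{Proof of Theorem \ref{thmA}}

We need two facts about finite residuals.

\begin{lem}\label{lem-res}
Every homomorphism $G\to G'$ sends $\Res(G)$ into $\Res(G')$, and a subgroup of finite index in $G$ has the same finite residual as $G$. Finiteness of $\Res(G)$ is invariant under commensurability up to finite kernel, and it holds for arithmetic groups.
\end{lem}

\begin{proof}
The first sentence follows from the definition. Let $G_0\subset G$ be a finite normal subgroup. If $\Res(G/G_0)$ is finite, then so is $\Res(G)$. Conversely, $G/\Res(G)$ is residually finite, and so is its quotient by the finite image of $G_0$. Hence $\Res(G/G_0)$ is contained in the image of $\Res(G)$. Finally, arithmetic groups are residually finite.
\end{proof}

\begin{thm}[Deligne \cite{De}]\label{thm-deligne}
Let $g\geq2$. Every subgroup of finite index in the preimage of $\Sp_{2g}(\bZ)$ in the universal cover of $\Sp_{2g}(\bR)$ contains $2\bZ\subset\bZ=\pi_1(\Sp_{2g}(\bR))$.
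\end{thm}

\begin{proof}[Proof of Theorem \ref{thmA}]
Given $d$, take $m=(d-4)/2$, which is odd and at least $5$, and let $M$ be the manifold of Section \ref{4}. It is closed, stably parallelizable and simple, with fundamental group $\bZ^4$.

The five-term sequence of \eqref{eq-ext} contains
\[
\Ho_2(H;\bQ)\cong\Ho_2(H/K_0;\bQ)\longrightarrow\Ho_2(\Gamma;\bQ)\xrightarrow{\ \varepsilon\ }A\otimes\bQ .
\]
The class $c$ is nonzero on $\Ho_2(\Gamma;\bQ)$ by Lemma \ref{lem-image} and Theorem \ref{thm-borel}. It vanishes on the image of the first map by Proposition \ref{prop-vanish}. So $\varepsilon$ is rationally nonzero. Since $c$ spans $\Ho^2(\Gamma;\bQ)$ and the integral cohomology of $\Gamma$ is finitely generated, there are an integer $l\geq1$ and an element $v\neq0$ of $A$ such that
\[
l\varepsilon=c\otimes v\quad\text{in }\Ho^2(\Gamma;A).
\]

Let $H'$ be the central extension of $\Gamma$ by $A$ with this class. On the one hand, $H'$ is the pushout of \eqref{eq-ext} along multiplication by $l$, so it contains $H/K_0$ as a subgroup of finite index. On the other hand, let $\tilde\Gamma$ be the preimage of $\Gamma$ in the universal cover of $\Sp_{2g}(\bR)$. Then $H'$ is the pushout of $\tilde\Gamma$ along the injection $\bZ\to A$ sending $1$ to $v$, so it contains $\tilde\Gamma$.

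By Theorem \ref{thm-deligne}, $\Res(\tilde\Gamma)$ is infinite. By Lemma \ref{lem-res}, so are $\Res(H')$, $\Res(H/K_0)$ and $\Res(H)$. The group $\Res(H)$ lies in $K$, because $\Gamma$ is residually finite. Since $K$ has a finitely generated abelian subgroup of finite index, $\Res(H)$ contains an element of infinite order. This element lies in $\Res(\Mod_1(M))$ and in $\Res(\Mod(M))$. Lemma \ref{lem-res} now shows that neither group is commensurable up to finite kernel with an arithmetic group.

It remains to treat homeomorphisms. By smoothing theory \cite[Essays IV and V]{KS}, the kernel of the map from $\Mod(M)$ to the group of pseudoisotopy classes of homeomorphisms is a quotient of the finite group $[\Sigma(M_+),\mathrm{Top/O}]$. Our element therefore still has infinite order there, and it still lies in the finite residual.
\end{proof}

\end{document}
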